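# The random field XY ferromagnet on random regular graphs breaks replica symmetry at every connectivity and in arbitrarily weak fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ferromagnetic XY model in an isotropic random field is studied on random $C$-regular graphs with $N$ vertices. We prove that, for every $C\ge3$, a magnetized state cannot be replica symmetric at low enough temperature. Its spin glass susceptibility is of order $N$, while its ferromagnetic susceptibility is $O(\sqrt N)$. The field may be Gaussian, or of fixed modulus up to an arbitrarily small Gaussian noise. The system is magnetized for all fields below an explicit strength. Hence the ferromagnetic phase, which numerical work had found to be marginally stable, is a mixed phase close to zero temperature.

## I. Introduction

Whether a ferromagnet in a random field can be glassy is an old question. For the Random Field Ising Model (RFIM) the answer is negative: the spin glass susceptibility is bounded by the ferromagnetic one [1], and the overlap concentrates [2].

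These arguments use the positivity of correlations, which vector spins lack. Lupo, Parisi and Ricci-Tersenghi [3] solved the belief propagation (BP) equations of the random field XY model numerically on random regular graphs. They found evidence of Replica Symmetry Breaking (RSB) in a window of intermediate fields. The window was undetectable for $C\gtrsim8$, and they left open whether it survives there. At weaker fields they found a replica symmetric (RS) ferromagnet, marginally stable because of its Goldstone mode. Later numerical work studied the soft modes of vector spin glasses on the same graphs [4]. We know of no published proof of RSB in this model.

Here we prove that RSB occurs at every connectivity and down to arbitrarily weak fields. The proof shows that a magnetized RS solution at zero temperature would have two incompatible properties:

- Its avalanches cannot be supercritical, because small sets in a random regular graph are almost forests.
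- The Goldstone mode makes its *signed* response exactly critical. Rare local arrangements reverse the sign, so the *absolute* response, which drives avalanches, is unbounded.

Several ideas are borrowed. Marginality due to the Goldstone mode was identified in Ref. [3]. The link between zero-temperature avalanches and RSB is familiar in the cavity method [5,6]. Deriving BP from decorrelation follows Coja-Oghlan and Perkins [7], and testing whether a tree process can live on a random graph follows Backhausz and Szegedy [8]. We also use trifurcation counting in the style of Burton and Keane [9], and contact sets as in elliptic regularity theory [10].

Section II states the result. Section III constructs the hypothetical RS solution and its Goldstone mode. Section IV bounds its avalanches, and Sec. V obtains the contradiction. The appendices contain the cavity limit and two elementary estimates.

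## II. The XY model and the result

Let $e(x)=(\cos x,\sin x)$ and $s_i=e(\theta_i)$. On a uniform random $C$-regular graph, with $d=C-1$, consider
$$\mathcal H=-\sum_{(i,j)}s_i\cdot s_j-\sum_i h_i\cdot s_i,\qquad h_i=He(\phi_i)+\sigma g_i .$$
The $\phi_i$ are uniform angles and the $g_i$ are standard Gaussian vectors in $\mathbb R^2$, all independent. We take $H\ge0$ and $\sigma>0$. The case $H=0$ is the isotropic Gaussian field of Ref. [3], and small $\sigma$ approximates its field of fixed modulus. The density $p$ of $h_i$ is isotropic and positive, has Gaussian tails, and satisfies $|\nabla\log p(h)|\le K(1+|h|)$.

Let $\langle\cdot\rangle$ be the Gibbs average at inverse temperature $\beta$, let $m=N^{-1}\sum s_i$, and let $\chi_{ij}$ be the $2\times2$ covariance matrix of $s_i$ and $s_j$. Set
$$\chi_{\rm F}=\frac1N\sum_{i,j}\operatorname{tr}\chi_{ij},\qquad \chi_{\rm SG}=\frac1N\sum_{i,j}\|\chi_{ij}\|_{\rm HS}^2 .$$

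**Theorem.** *Let $C\ge3$, $H\ge0$ and $\sigma>0$.*

*(a) For every $m_0>0$ there is $\beta_0$ with the following property. For each $\beta\ge\beta_0$ there is $c>0$ such that, for all large $N$,*
$$\mathbb E\langle|m|^2\rangle\ge m_0^2\quad\Longrightarrow\quad \mathbb E\chi_{\rm SG}\ge cN .$$

*(b) The hypothesis in (a) holds for some $m_0>0$ and all large $\beta$ and $N$, provided*
$$\sigma^2+\frac{H^2}{2}<\sigma_0^2:=\sup_{\sqrt d<\xi<d}\frac{(d-\xi)(\xi-1)(\xi^2-1)}{2\xi^2}.$$

*(c) For every $\beta$, $\mathbb E\chi_{\rm F}\le\sqrt{2N}/(\beta\sigma)$.*

For $C=3$, the choice $\xi=1.6$ gives $\sigma_0>0.27$. The overlap $q=N^{-1}\sum s_i^1\cdot s_i^2$ of two replicas satisfies
$$\langle q^2\rangle-\langle q\rangle^2=\frac{\chi_{\rm SG}}N+\frac2{N^2}\sum_{i,j}\langle s_i\rangle\cdot\chi_{ij}\langle s_j\rangle\ge\frac{\chi_{\rm SG}}N .$$
So by (a) the overlap does not concentrate. By (c) the vector $m$ does concentrate under the Gibbs measure, so the effect is not due to its direction.

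Parts (b) and (c) are proved in Appendix B. From now on we assume that (a) fails.

## III. RS solution via belief propagation

### BP equations at zero temperature

We maximize $-\mathcal H$ throughout. Messages are functions on the circle, defined up to constants. Let
$$(\mathcal KF)(x)=\max_y\,[F(y)+\cos(x-y)] .$$

**Proposition 1.** *If (a) fails, there is an invariant random marking of the $C$-regular tree by fields and messages with the following properties.*

1. *$u_{v\to w}=\mathcal K\big(h_v\cdot e+\sum_{k\in\partial v\setminus w}u_{k\to v}\big)$.*
2. *For any finite subtree, its fields and the subtrees attached to it, with their fields and inward messages, are independent. The fields have density $p$ and the attached subtrees have a common law.*
3. *The maximizer $y$ of $h_v\cdot e+\sum_{k\in\partial v}u_{k\to v}$ has $\mathbb E\,e(y)\ne0$.*
4. *The marking is a local weak limit of finite marked $C$-regular graphs. For each $\tau>0$, eventually every set $U$ containing at most a fraction $\delta(\tau)>0$ of their vertices spans at most $(1+\tau)|U|$ edges.*

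The proof is in Appendix A. Below, $u$ is a random message and $W$ is a sum of $d-1$ independent ones. A *step* along a chain is the map
$$a\mapsto\mathcal K(a+W+h\cdot e)$$
with fresh $W$ and $h$. The constants $K$ and $c$ may change from line to line, and $|S|$ denotes Lebesgue measure.

### Ground states as functions of the fields

Every function $F$ below, of one or two angles, is a maximum of trigonometric polynomials of degree one in each angle, whose nonconstant coefficients are bounded. It is therefore $K$-Lipschitz and $K$-semiconvex.

For $\rho\ge1$, let $Y_\rho(F)$ be the set of maximizers of $F(y)+\sum_jh_j\cdot e(y_j)$ over all $|h|\le\rho$. The maximum is convex in $h$, so the maximizer is unique for almost every $h$. A spin is *$\varepsilon$-soft* if two of its angles, at distance at least $1$, both occur within $\varepsilon$ of the maximum. A maximizer has *quadratic growth* if the function drops by at least $c$ times the squared distance from it. On a set of fields where this holds, the maximizer is Lipschitz in the fields.

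**Lemma 2.**

*(a) $\nabla F$ exists and is $K\rho$-Lipschitz on $Y_\rho$. The fields for which $y$ is a maximizer have the form $h_j=t_je(y_j)-\partial_jF(y)\,e'(y_j)$.*

*(b) The fields $|h|\le\rho$ for which $y_1\in S$ have volume at most $K\rho^K|S|$. If the last spin must also be $\varepsilon$-soft, the bound gains a factor $\varepsilon$.*

*(c) For one angle and large $R$, let $x_F(\phi)$ be a maximizer for the field $Re(\phi)$. It is monotone in $\phi$, lies within $K/R$ of $\phi$, and determines $\phi$ in a $K$-Lipschitz way. Moreover $|Y_R|\ge2\pi-K/R$. If $R\ge K\rho$, then $|\{\phi:x_F(\phi)\in S\}|\ge\frac12|S\cap Y_\rho|$.*

*(d) If $s(h)$ is the vector of maximizing spins and $M$ is positive definite, the map $h\mapsto h+Ms(h)$ does not decrease volumes.*

*Proof.* (a) A semiconvex function is differentiable at a maximum, and stationarity gives the form of $h$. Let $y$ maximize $G=F+h\cdot e$, and let $\tilde y\in Y_\rho$. Semiconvexity gives
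$$G(\tilde y)\ge G(y)-K\rho|y-\tilde y|^2,\qquad G(y)\ge G(\tilde y)+\frac{|\nabla G(\tilde y)|^2}{K\rho}.$$
Hence $|\nabla G(\tilde y)-\nabla G(y)|\le K\rho|y-\tilde y|$.

(b) The map $(y,t)\mapsto h$ is $K\rho$-Lipschitz. Raising $t_j$ by $\delta$ lowers a competitor $\tilde y$, relative to $y$, by $\frac\delta2|e(\tilde y_j)-e(y_j)|^2$. Softness therefore confines the last $t_j$ to within $K\varepsilon$ of its smallest allowed value.

(c) Monotonicity follows from convexity of the maximum in the field. Stationarity reads $\phi=x-\arcsin(F'(x)/R)$, and (a) applies. By semiconvexity, increments of $\phi$ are at most $1+K/R$ times those of $x$, which bounds $|Y_R|$. For $R\ge K\rho$ the same formula shrinks distances on $Y_\rho$ by at most a factor $2$. Each $x\in Y_\rho$ is the unique maximizer for the resulting $\phi$, since only its radial field has been raised.

(d) Since $s$ is the gradient of a convex function, the map expands the norm defined by $M^{-1}$. ∎

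### The Goldstone mode

Define the mean torque transmitted by an incoming message $a$ as
$$T(a)=\partial_\alpha\,\mathbb E\max_y\,[a(y)+W(y)+h\cdot e(y)+u(y-\alpha)]\Big|_{\alpha=0}.$$
The derivative exists because the spins at both ends of the twisted edge are almost surely unique.

Expand $u$ by the BP equation. By isotropy of its field, rotating $u$ has the same effect in law as rotating the $d$ messages from which it is built. Each of them contributes equally, so
$$T(a)=d\;\mathbb E\,T\big(\mathcal K(a+W+h\cdot e)\big).\tag{1}$$

To compare two messages, put $D=a-\tilde a$ and $\|D\|=\inf_\mu\int|D-\mu|$. For $\gamma\in\mathbb R$, let $a^\gamma=\max(a,\tilde a+\gamma)$. Call $y$ *red* if $D(y)>\gamma$ and *blue* otherwise. Then
$$\|D\|=\int d\gamma\,\min(|{\rm red}|,|{\rm blue}|).$$
For any function $b$, the maximizers of $a^\gamma+b$ are red if $\max(a+b)-\max(\tilde a+b)>\gamma$, and blue under the opposite strict inequality. In particular, after a step, an angle $z$ inherits the colour of the preceding optimal spin. By Lemma 2(b), a step multiplies $\|D\|$ by at most $K$ on average.

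**Lemma 3.** $|T(a)-T(\tilde a)|\le K\|a-\tilde a\|$.

*Proof.* Let $P_\alpha(S)$ be the probability that the maximizer of $a^\gamma+W+h\cdot e+u(\cdot-\alpha)$ lies in $S$. Let $s\in\mathbb R^4$ collect the two spins of the twisted edge, and let $\mathbf h$ collect their fields.

Changing $\alpha$ by $\delta$ adds a quadratic form in $s$. Since $|s|$ is fixed, this form can be written as ${\rm const}-\frac12s\cdot Ms$, with $M$ positive definite and $\|M\|\le K|\delta|$. Completing the square shows that $s(\mathbf h)$ remains a maximizer if the fields are moved to $\mathbf h+Ms(\mathbf h)$. Lemma 2(d), the bound on $\nabla\log p$ and Lemma 2(b) give
$$P_{\alpha+\delta}(S)\ge P_\alpha(S)-K|\delta|\,\mathbb E_\alpha[(1+|\mathbf h|)1_S]\ge P_\alpha(S)-K|\delta||S| .$$
The same holds with the two twists exchanged. Apply this to the rarer colour and integrate over $\gamma$. ∎

**Lemma 4.** *There are $j\ge1$ and a weight $0\le w\le1$, depending on the data of $j$ steps, with the following property. Let $T_w(a)$ be the mean of $w$ times the value of $T$ after these steps. Then $t(x)=T_w(\cos(\cdot-x))$ is analytic and not constant. Moreover, $T_w$ satisfies the bound of Lemma 3.*

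*Proof.* Let $\mathcal A$ be the uniform closure of the messages reached from the functions $\cos(\cdot-x)$ by finitely many steps, with $W$ in its support. Steps do not increase uniform distances, and
$$\mathcal K(a+W+k\cdot e)=\cos(\cdot-\arg k)+{\rm const}+O(1/|k|).\tag{2}$$
A line of descent almost surely contains arbitrarily large fields, so $u\in\mathcal A$ almost surely.

Suppose that, for all $j\ge1$ and all step data, the value of $T$ after $j$ steps is independent of $x$. The first step involves $x$ and $h$ only through $h+e(x)$, so the value is also independent of $h$. Sending $h$ to infinity identifies it with the value after $j-1$ steps from any starting angle. By induction $T$ is constant on $\mathcal A$, and by (1) it vanishes there.

Now consider
$$\Phi(k)=\mathbb E\max\Big[(h+k)\cdot e+\sum_{i=1}^Cu_i\Big].$$
By the computation leading to (1), its angular derivative is a multiple of $\mathbb E\,T(\mathcal K(u+W+(h+k)\cdot e))$, which is zero. Thus $\Phi$ is radial and $\nabla\Phi(0)=0$, contradicting Proposition 1(3).

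Some step data therefore give dependence on $x$. Take $w$ proportional to a narrow Gaussian in the first field, divided by $p$, times the indicator of a small neighbourhood of the other data. Then $t$ is a Gaussian convolution evaluated at $e(x)$, so it is analytic. By continuity it is not constant. The last claim follows from Lemma 3 and the one-step bound on $\|D\|$. ∎

## IV. Avalanches and the decay of correlations

Fix a small absolute constant $\eta$, and then a large $R$. Constants may depend on both from now on.

Call $(\phi^+,\phi^-)$ *$\theta$-allowed* if
$$|\phi^\pm-\theta|\le\eta,\qquad \eta^2/R\le\phi^+-\phi^-\le2\eta^2/R .$$
Call the corresponding pair $(x_F(\phi^+),x_F(\phi^-))$ *$\theta$-admissible* for $F$. By Lemma 2(c), the separation of an admissible pair is bounded below, and it is uniformly small when $R$ is large. Passing from allowed to admissible pairs loses at most a constant factor in measure.

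### A two-level system

Consider a star with central spin $s$, $C$ legs, and energy gain
$$h_0\cdot s+\sum_{v=1}^C[F_v(x_v)+(h_v+s)\cdot e(x_v)].$$
Put $\hat n=e'(\theta)$. The two *wells* are the half circles $\pm s\cdot\hat n\ge0$, and $E^\pm$ is the maximum in each.

**Lemma 5.** *Let $A_v$ be sets of $\theta$-admissible pairs for $F_v$, and let $\varepsilon$ be small. There is a set $\mathcal P$ of fields, inside a fixed ball and of volume at least $c\varepsilon\prod_v|A_v|$, on which:*

- *$|E^+-E^-|\le\varepsilon$;*
- *each well has a unique maximizer $(s^\pm,x_v^\pm)$, with quadratic growth;*
- *$s^\pm=\pm\hat n+O(\eta)$ and $(x_v^+,x_v^-)\in A_v$.*

*The constants do not depend on $F_v$, $A_v$, $\theta$ or $\varepsilon$.*

*Proof.* We start from the pairs and construct the fields. Write
$$e_v^\pm=e(x_v^\pm),\qquad \delta_v=|e_v^+-e_v^-|,\qquad 2b=\sum_v\delta_v .$$
Choose $\xi\in\mathbb R^2$ with both components along $\hat n$ and $e(\theta)$ in $[-\eta b,\eta b]$. Set
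$$h_0=\xi-\tfrac12\sum_v(e_v^++e_v^-),\qquad k^\pm=h_0+\sum_ve_v^\pm,\qquad s^\pm=k^\pm/|k^\pm| .$$
Then $|k^\pm|=b(1+O(\eta))$ and $s^\pm=\pm\hat n+O(\eta)$.

Determine $h_v$ and $t_v^\pm$ from the two equations $h_v+s^\pm=Re(\phi_v^\pm)+t_v^\pm e_v^\pm$. Their difference is $t_v^+e_v^+-t_v^-e_v^-=2\hat n+O(\eta)$. Hence
$$t_v^\pm=\frac{2+O(\eta)}{\delta_v},\qquad t_v^+-t_v^-=O(\eta),\qquad \sum_v\frac1{t_v^\pm}=b(1+O(\eta)).$$

Fix a well and drop its sign. If the spins move by $\Delta s$ and $\Delta e_v$, the gain changes by at most
$$-\frac{|k|}2|\Delta s|^2+\sum_v\Big[\Delta s\cdot\Delta e_v-\frac{t_v}2|\Delta e_v|^2\Big].$$
Within the well, $|\Delta s\cdot\hat n|\le(2^{-1/2}+O(\eta))|\Delta s|$. If $|\Delta e_v|\le\eta$, the chord $\Delta e_v$ is parallel to $\hat n$ up to an angle $O(\eta)$, so $\Delta s\cdot\Delta e_v\le\frac34|\Delta s||\Delta e_v|$. Otherwise we use that $t_v$ is large. In both cases
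$$\Delta s\cdot\Delta e_v\le\tfrac38\big(t_v|\Delta e_v|^2+|\Delta s|^2/t_v\big).$$
The change is thus at most $-\frac b{10}|\Delta s|^2-\sum_v\frac{t_v}8|\Delta e_v|^2$, which proves quadratic growth.

Direct subtraction gives
$$E^+-E^-=\xi\cdot(s^+-s^-)+\sum_v\Big[F_v(x_v^+)-F_v(x_v^-)+\frac R2\big(e(\phi_v^+)+e(\phi_v^-)\big)\cdot(e_v^+-e_v^-)+\frac{t_v^+-t_v^-}4\delta_v^2\Big].$$
The two optimality inequalities for $x_v^\pm=x_{F_v}(\phi_v^\pm)$ bound each bracket by $2\eta^2\delta_v$ in absolute value. So $E^+-E^-$ changes sign as $\xi\cdot\hat n$ crosses its range. It is Lipschitz in $\xi$, and therefore lies in $[-\varepsilon,\varepsilon]$ on a set of $\xi$ of area at least $c\varepsilon$.

Finally, by quadratic growth, the pairs and $\xi$ are Lipschitz functions of the constructed fields. This gives the volume bound. ∎

### Avalanches cannot be supercritical

Take a chain with levels $0,\dots,r$, side sums $W_0,\dots,W_r$ and random fields on the inner levels. Let $\Psi_r(\phi,\psi)$ be its maximal gain when the end fields are $Re(\phi)$ and $Re(\psi)$. Define
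$$\Gamma_r(\theta,\theta')=d^r\,\mathbb E\int\big|\Psi_r(\phi^+,\psi^+)-\Psi_r(\phi^+,\psi^-)-\Psi_r(\phi^-,\psi^+)+\Psi_r(\phi^-,\psi^-)\big| ,$$
where the integral runs over $\theta$-allowed $\phi^\pm$ and $\theta'$-allowed $\psi^\pm$. Reversing the chain shows that $\Gamma_r$ is symmetric.

**Proposition 6.** $\sup_{r\ge1,\theta,\theta'}\Gamma_r(\theta,\theta')<\infty$.

*Proof.* Suppose that some $\Gamma=\Gamma_r(\theta,\theta')$ is large, and put $L=r+2$. The constants $c,K$ below do not depend on $r$.

A *branch* is a vertex with its $d$ subtrees, without its own field. Its function $F$ is the sum of the $d$ incoming messages. An angle at its root is *extended* by choosing maximizers in the BP equations, moving outward. A pair of root angles is *$n$-good* if it has extensions that differ by at least $\pi/2$ at depths $L-1,2L-1,\dots,nL-1$ of some descending path. We call these vertices *jumps*. Let $\Pi_n(\theta)$ be the mean measure of the $n$-good $\theta$-admissible pairs. It decreases in $n$, and $\Pi_0>0$.

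*One generation.* Fix allowed $\phi^\pm$ and consider the two ground states of a branch with root fields $Re(\phi^\pm)$. Each of the $d^r$ vertices at depth $r$ is leg 1 of a star. The centre of this star is its first child, and leg 2 is the first child of the centre.

Let $\mathcal E$ be the following event: the fields of the star lie in the ball of Lemma 5, the centre is a jump, and the two angles of leg 2 form, in some order, an $n$-good $\theta'$-admissible pair. We claim that
$$\int d\phi^\pm\,\mathbb P(\mathcal E)\ge c\,d^{-r}\,\Gamma\,\Pi_n(\theta').\tag{3}$$

Let $a,\tilde a$ be the two messages that reach leg 1 from the root. Apply Lemma 5 at angle $\theta'$ with $F_1=a^\gamma+W_r$. Take for $A_1$ the pairs with $x_1^+$ red and $x_1^-$ blue, and for $A_2$ the $n$-good pairs. Leave the other legs unrestricted.

On the resulting set $\mathcal P_\gamma$, the $+$ maximizer is the one for $a$ and the $-$ maximizer is the one for $\tilde a$. Each is $\varepsilon$-optimal for its own message, and $|E^+(a)-E^-(\tilde a)-\gamma|\le\varepsilon$. Given fields therefore lie in $\mathcal P_\gamma$ for a set of $\gamma$ of length at most $2\varepsilon$. It follows that $\bigcup_\gamma\mathcal P_\gamma$ has probability at least $c|A_2|\int|A_1|\,d\gamma$.

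The two well maximizers for $a$ and $\tilde a$ do not depend on $\varepsilon$. Letting $\varepsilon\downarrow0$, they are exact ground states with at least this probability. By the description of the colours, $\int|A_1|\,d\gamma$ is at least $c$ times the integral over $\psi^\pm$ of the positive part of the mixed difference of $\Psi_r$. Exchanging $a$ and $\tilde a$ gives the negative part. The branch of leg 2 is independent of the chain, so (3) follows.

*Two stars.* The second legs of two different stars have independent branches. Condition on everything except the fields of these two legs. For each root field, maximizing over the other spins leaves a semiconvex function of their two angles.

By Lemma 2(a), each of the two fields then solves two linear equations, one for each ground state. The right-hand sides are Lipschitz in the four angles, and the determinant $\sin(x^+-x^-)$ is bounded away from zero. So the fields are Lipschitz functions of the angles, and both events occur with probability at most $K\Pi_n(\theta')^2$.

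*Survival.* On any event $\mathcal E$ the root pair is $(n+1)$-good. Inclusion and exclusion give
$$\Pi_{n+1}(\theta)\ge c\,\Gamma\,\Pi_n(\theta')-Kd^{2r}\Pi_n(\theta')^2 ,$$
and the same holds with $\theta,\theta'$ exchanged. By (3), all these $\Pi_n$ are positive. If $c\Gamma\ge2$, the decreasing sequence $\Pi_n(\theta)+\Pi_n(\theta')$ cannot tend to zero. Choose the labels so that the limits satisfy $\Pi_\infty(\theta')\ge\Pi_\infty(\theta)$.

Now use pairs that are good for every $n$. After integration over $\phi^\pm$, the mean number of events $\mathcal E$ is at least $c\Gamma\,\Pi_\infty(\theta')$. The probability of at least one is at most $K\Pi_\infty(\theta)$. For large $\Gamma$, two events therefore occur with positive probability. Thus a set of admissible pairs of positive mean measure is *forked*: it carries two arbitrarily long paths of jumps that separate before depth $L$.

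*Too many triple points.* In the full tree, apply Lemma 5 with forked pairs on legs 1 and 2. With probability at least $c_r\varepsilon$, both wells are within $\varepsilon$ of the maximum. Their extensions remain so, and hence the centre and all the jumps are $\varepsilon$-soft.

Let $U$ be the set of vertices within distance $L$ of a $2\varepsilon$-soft vertex. By Lemma 2(b), $U$ has density at most $K_r\varepsilon$. Call a vertex an *$n$-triple point* if three nonbacktracking walks of length $n$ in $U$ leave it along different edges. A fork is such a point, with its third walk passing through the centre into the other leg. So these points have density at least $c_r\varepsilon$, for every $n$.

Both density bounds pass to the finite graphs of Proposition 1(4). Indeed, softness is a closed condition, and the jumps satisfy it with strict inequalities.

Take $\varepsilon$ so small that $K_r\varepsilon<\delta(\tau)$. In the graph induced on $U$, delete the vertices of degree at most one in successive rounds. At one of the first $n$ rounds there are at most $|U|/n$ such vertices. At that round every $n$-triple point still has degree at least three, while $\sum(\deg-2)\le2\tau|U|$. There are therefore at most $(2\tau+2/n)|U|$ triple points. Choosing $\tau$ and $1/n$ small compared with $c_r/K_r$ gives a contradiction. ∎

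### Decay along a chain

Start two chains from the fields $Re(\phi)$ and $Re(\tilde\phi)$, with independent uniform angles, and use the same steps for both. Let $a_r,\tilde a_r$ be the messages entering level $r$. Define
$$Z_r=d^r\,\mathbb E\|a_r-\tilde a_r\|,\qquad X_r=d^r\,\mathbb E\|\Psi_r(\phi,\cdot)-\Psi_r(\tilde\phi,\cdot)\| .$$
Any two angles can be joined by a fixed number of equal allowed increments, winding around the circle if needed. The intermediate pairs have bounded densities. The triangle inequality and Proposition 6 therefore give $X_r\le K$.

Next we show that
$$Z_{r+1}\le KX_r+\tfrac12Z_r .\tag{4}$$
Fix $\gamma$, put $F=a_r^\gamma+W_r$, and let $S$ be the rarer colour at level $r$. An angle $z$ at level $r+1$ inherits the colour of the maximizer of $F$ in the field $h_r+e(z)$. By Lemma 2(b), this maximizer lies in $S$ with probability at most
$$K_\rho|S\cap Y_\rho|+\varepsilon_\rho|S|,$$
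where $\varepsilon_\rho\to0$ as $\rho\to\infty$. Fix $\rho$ with $2\pi d\varepsilon_\rho\le\frac12$ and $|Y_\rho|\ge\frac{3\pi}2$. This choice is independent of $R$, so we may assume $R\ge K\rho$.

By Lemma 2(c), the set of $\psi$ with $x_F(\psi)\in S$ has measure at least $\frac12|S\cap Y_\rho|$, and its complement has measure at least $\pi/4$. So $|S\cap Y_\rho|$ is at most $K$ times the smaller of these two measures. Integrating over $z$ and $\gamma$ proves (4). Consequently
$$\sup_rZ_r<\infty .\tag{5}$$

## V. Instability of the marginal ferromagnet

### The torque martingale

Write $\mathbf E_r=d^r\,\mathbb E\int d\gamma$. Taking maxima commutes with steps, so $a_r^\gamma$ evolves like any other message. By (1) and Lemma 3,
$$M_r=d^r\,\partial_\gamma T(a_r^\gamma)$$
is a martingale for almost every $\gamma$, and $|M_r|\le Kd^r\min(|{\rm red}|,|{\rm blue}|)$. Hence
$$I_r=\int d\gamma\;\mathbb E|M_r|$$
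is nondecreasing, and $I_r\le KZ_r$ is bounded.

By (2) and Lemma 4, for large $R$,
$$I_{j+1}\ge\mathbb E|T_w(a_1)-T_w(\tilde a_1)|>0 .$$
So $Z_r$ stays away from zero, and (4) gives $\limsup X_r>0$. By the triangle inequality again, for infinitely many $r$ there is an angle $\theta$ such that
$$\mathbf E_r|A|\ge c_1>0.\tag{6}$$
Here $A$ is the set of $\theta$-admissible pairs for $F=a_r^\gamma+W_r$ whose two points have different colours.

We shall show that (6) forces $I_r$ to grow without bound. First we need to know that the colours do not oscillate on small scales.

### Regularity of the colours

**Lemma 7.** *For all $\rho\ge1$ and $\delta>0$ there is $\ell>0$ with the following property. For every $r$ there is a random set $B$ with $\mathbf E_r|B|\le\delta$, such that any two points of $Y_\rho(F)\setminus B$ within distance $\ell$ have the same colour.*

*Proof.* Fix $q\ge2$. Let $\omega$ collect the fields and side sums at levels $r+1,\dots,r+q-1$, and freeze level $r+q$ at a uniform angle $z$.

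If level $r$ is frozen at $y$, level $r+1$ feels the field $l=h_{r+1}+e(y)$ and takes an optimal angle $y_1$. Call the situation *firm* if $y_1$ is still optimal in the field $l-t_0e(y_1)$. By Lemma 2(d) with $M=t_0\,{\rm Id}$, this has probability at least $\frac12$ for a small $t_0$ that depends only on $p$.

Given $l$ and $\omega$, the law of $y_1$ is absolutely continuous. To see this, suppose $x$ maximizes $G+\cos(\cdot-z)$. Then $\sin(x-z)=G'(x)$, and $G'$ is Lipschitz on such points. The two solutions for $z$ are Lipschitz in $x$ where $|G'|$ stays away from $1$, and are translates of $x$ where $|G'|=1$. A null set of $x$ therefore comes from a null set of $z$. Iterate this from level $r+q$ back to level $r+1$.

Let $t$ be uniform in $[t_1,t_1+1]$, with $t_1=\rho+1/t_0+1$. For $y\in Y_\rho(F)$ put
$$h=te(y)-e(y_1)-F'(y)e'(y),$$
and let $\nu_y$ be the law of $(\omega,h)$ restricted to the firm event.

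Without the last term in $h$, this law does not involve $F$. It is then the image of an integrable density in $(l,y_1,t)$ under a map that is smooth in $y$ and has Jacobian $|\cos(y_1-y)|\neq0$ almost everywhere. It is therefore continuous in total variation, both in $y$ and under translations of $h$. Since $F'$ is Lipschitz on $Y_\rho$, there is $\ell$, independent of $F$, such that $\nu_y$ and $\nu_{y'}$ have common mass greater than $\frac25$ whenever $|y-y'|\le\ell$.

Let $J(\omega,h)$ be the majority colour at level $r+q$ when $h_r=h$. Define
$$B=\{y\in Y_\rho:\ \nu_y(J\ne\text{colour of }y)>\tfrac15\}.$$
By the bound on the common mass, close points outside $B$ have the same colour.

It remains to bound $B$. In a firm situation, moving level $r$ from $y$ to $y'$ raises the downstream gain by at most $e(y_1)\cdot\Delta+|\Delta|^2/(2t_0)$, where $\Delta=e(y')-e(y)$. By the choice of $t_1$, the point $y$ is then the maximizer at level $r$ in the field $h$, with quadratic growth. Thus $z$ has the colour of $y$. Moreover, for fixed $\omega$ and $z$, the map $(y,t)\mapsto h$ has a Lipschitz inverse, because firmness makes $y_1$ Lipschitz in $y$.

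It follows that $\int_{Y_\rho}\nu_y(J\ne\text{colour of }y)\,dy$ is at most $K_\rho$ times the mean measure of the minority colour at level $r+q$. Hence $\mathbf E_r|B|\le K_\rho d^{-q}Z_{r+q}$. By (5), this is at most $\delta$ for large $q$. ∎

### Reversal of the torque

**Proposition 8.** *There is $c>0$ such that $I_{r+j+4}\ge I_r+c$ whenever (6) holds.*

*Proof.* For any weight $0\le\mathsf w\le1$ depending on $\gamma$ and on the data up to level $r+j+3$, the martingale property gives
$$I_{r+j+4}-I_r\ge-2\int d\gamma\;\mathbb E\big[\mathsf w\,\operatorname{sgn}(M_r)\,M_{r+j+4}\big].\tag{7}$$
We take $\operatorname{sgn}0=1$, and construct a weight that makes the right-hand side positive.

*The arrangement.* Place a star with leg 1 at level $r$, centre at level $r+1$ and leg 2 at level $r+2$. Thus $F_1=F$ and $F_2=W_{r+2}$, and the other legs are the side neighbours of the centre. At level $r+3$ put a strong field $k$, with $1<\varepsilon|k|<2$. Let $\psi=\arg k$, and regard $h_{r+2}+e(\psi)$ as the field of leg 2. This change of variables preserves volume.

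The function $t$ of Lemma 4 is analytic and not constant. Hence $t'(\psi)\cos(\psi-x)$ takes both signs as $\psi$ varies, unless $t'$ changes sign exactly at $x\pm\pi/2$. This excludes at most two values of $x$. Let $A_2$ consist of the admissible pairs whose midpoint is at least $\eta/4$ away from these values, so that $|A_2|\ge c$.

By compactness there is a finite family of smooth bumps $\zeta\ge0$, supported in $1<|\kappa|<2$, with the following property. For each pair in $A_2$, the quantity
$$(e_2^+-e_2^-)\cdot\int\zeta(\kappa)\,\nabla t(\arg\kappa)\,d\kappa\tag{8}$$
is at least $c$ for one bump and at most $-c$ for another.

Take $B$ from Lemma 7, with $\rho$ exceeding the radius in Lemma 5 by $2$. Apply Lemma 5 with $A_1$ the pairs in $A$ that avoid $B$. This gives
$$|\mathcal P|\ge c\varepsilon(|A|-K|B|).$$
Starting from a point of $\mathcal P$, shift the central field by $\lambda\hat n$, with $|\lambda|\le\Lambda\varepsilon$. Write $b=a_{r+4}^\gamma$ for the outgoing message, which depends on $\gamma$ and $\lambda$.

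*Derivative in $\lambda$.* Whatever the angle $z$ at level $r+4$, the angle $y$ at level $r+3$ is within $K\varepsilon$ of $\psi$. By quadratic growth, the maximizer in each well moves by $O(\varepsilon)$, and that well contributes
$$E^\pm+\lambda\,s^\pm\cdot\hat n+e_2^\pm\cdot(e(y)-e(\psi))+O(\varepsilon^2).$$
Fix $\Lambda$ so large that the well $\pm$ wins at $\lambda=\pm\Lambda\varepsilon$. At these two ends,
$$b=\mathcal K\big(W_{r+3}+(k+e_2^\pm)\cdot e\big)+{\rm const}+O(\varepsilon^2).$$
By (2), $T_w(\mathcal K(W_{r+3}+k\cdot e))=t(\psi)+O(\varepsilon)$. Moving the shifts $e_2^\pm$ onto the bump therefore gives
$$\int\varepsilon^2\zeta(\varepsilon k)\,dk\int d\lambda\;\partial_\lambda T_w(b)=\varepsilon\,(e_2^+-e_2^-)\cdot\int\zeta\,\nabla t+O(\varepsilon^2).\tag{9}$$

*Derivative in $\gamma$.* Almost everywhere, $\partial_\lambda b(z)=s\cdot\hat n$, while $\partial_\gamma b(z)$ is the indicator that the spin at level $r$ is blue. That spin lies in $Y_\rho(F)$, within $K\varepsilon$ of $x_1^\pm$ according to the well. For $K\varepsilon\le\ell$ it has the colour of $x_1^\pm$, unless it lies in $B$.

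Let $\varsigma=1$ if $x_1^+$ is blue and $\varsigma=-1$ otherwise, and let $\Delta=(s^+-s^-)\cdot\hat n$. For all $z$ whose level-$r$ spin avoids $B$, the combination $\partial_\gamma b-(\varsigma/\Delta)\partial_\lambda b$ equals one constant up to $O(\varepsilon)$. The Lipschitz bound for $T_w$ gives
$$\Big|\partial_\gamma T_w(b)-\frac\varsigma\Delta\,\partial_\lambda T_w(b)\Big|\le K\varepsilon+K\,|\{z:\text{the level-}r\text{ spin is in }B\}| .\tag{10}$$
In this arrangement the centre is $K\varepsilon$-soft. By Lemma 2(b) for levels $r$ and $r+1$, the last term in (10) integrates over $\mathcal P$ to at most $K\varepsilon|B|$.

*Conclusion.* At each point of $\mathcal P$, choose $\zeta$ so that $\varsigma$ times (8) has the sign opposite to $M_r$. For small $\varepsilon$, (9) and (10) give
$$-\operatorname{sgn}(M_r)\int_{\mathcal P}\int\varepsilon^2\zeta(\varepsilon k)\,dk\int d\lambda\;\partial_\gamma T_w(b)\ \ge\ c\varepsilon|\mathcal P|-K\varepsilon^2|B|\ \ge\ c\varepsilon^2(|A|-K|B|).$$
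The constants do not depend on $\delta$. Choose $\delta$ so that $K\delta\le c_1/2$, and then fix $\varepsilon$.

The integration on the left defines a measure on the fields with bounded density and bounded support, uniformly in $r$. Since $p>0$, a fixed multiple of its density with respect to the law of the fields is at most one. Take for $\mathsf w$ this multiple times the weight $w$ of Lemma 4 on the following $j$ steps. Then (6) and (7) prove the claim. ∎

The bound (6) holds for infinitely many $r$, so the nondecreasing sequence $I_r$ is unbounded. This contradicts $I_r\le KZ_r$ and (5), and proves part (a) of the Theorem.

## VI. Conclusions

At low enough temperature, the random field XY model with the fields of Sec. II has no replica symmetric ferromagnetic phase on random regular graphs of any connectivity. The inequality $\chi_{\rm SG}\le\chi_{\rm F}$ of the RFIM fails by a factor of at least order $\sqrt N$. For these fields, the range of strengths with low-temperature RSB has positive width for every $C$ and extends down to zero.

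The instability is carried by rare finite jumps. It is thus compatible with the marginal growth rate of typical infinitesimal perturbations measured in Ref. [3].

The proof gives no useful estimate of $\beta_0$ or $c$, and does not determine the type of RSB. It does not cover a field of strictly fixed modulus, $\sigma=0$, or the unmagnetized glassy phase reported in Ref. [3].

## Appendix A: The cavity limit

If (a) fails, there are arbitrarily large $\beta$ with a sequence of sizes along which $\mathbb E\chi_{\rm SG}/N\to0$ and $\mathbb E\langle|m|^2\rangle\ge m_0^2$. Fix such a $\beta$.

Choose four independent uniform edges, and order the children of each vertex at random. Record the fields and the joint Gibbs marginal on growing balls around these edges. Record also the empirical law of the same data around one edge. Along a subsequence everything converges in law.

The limit consists of four trees with independent fields, a random measure $\mu$ on their spins that satisfies the local Gibbs equations, and a random law $Q$. Given $Q$, the four marked trees are independent with law $Q$.

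*Different trees decouple.* Sites in different trees come from independent uniform vertices, so their spin covariance vanishes almost surely. Let $I$ be a finite set of sites, and let $f$ be a continuous local function that is almost surely uncorrelated with every $s_i$, $i\in I$.

Resampling the fields on $I$, and tilting $\mu$ accordingly, preserves the law. Since $p>0$, the covariances vanish for all values of these fields, so the mean of $f$ does not depend on them. By uniqueness of Laplace transforms, $f$ is uncorrelated with every function of the spins in $I$.

Apply this first with $f$ a spin component in one tree and $I$ in the other trees. Then apply it with $f$ any local function on the other trees and $I$ in the first. This shows that $\mu$ is a product over the four trees.

*The two sides of an edge decouple.* Remove the interactions on the four chosen edges. The eight half-trees are exchangeable, because re-pairing distant endpoints preserves the uniform law on regular graphs. The cut measure factorizes over the original pairs, hence over every pairing, and hence over all eight halves.

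Thus, under $Q$, cutting any edge factorizes the Gibbs measure. With the local Gibbs equations, this gives the BP equations at inverse temperature $\beta$ for
$$u_{v\to w}(x)=\beta^{-1}\log\big\langle e^{\beta\cos(x-\theta_v)}\big\rangle_{\rm cut}.$$
These messages are continuous functions of the edge marginals, so they are also limits of marks on the finite graphs.

For bounded functions $f,g$ of a marked half-tree, expand
$$\mathbb E\,[Q(f\otimes g)-Q(f\otimes1)\,Q(1\otimes g)]^2 .$$
Each of the three terms is a mean of $f,g,f,g$ on four distinct halves. They are equal by exchangeability, so the expression vanishes. Almost surely, the two halves are therefore independent under $Q$. At a vertex, each attached subtree is then independent of the field and of the other subtrees. Iterating gives property 2.

*Choice of $Q$ and the limit $\beta\to\infty$.* By part (c) of the Theorem, the mean magnetization under $Q$ has second moment at least $m_0^2$. Random regular graphs have the sparsity in property 4 with probability tending to one [11, Theorem 4.16]. By Skorokhod's representation, we can fix a realization of $Q$ that satisfies property 4 and has magnetization of modulus at least $m_0$.

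Messages are 1-Lipschitz, so these laws have a weak limit along a subsequence $\beta\to\infty$. The BP equations become property 1. Property 2 is preserved, and so is property 4, by a diagonal argument. The limiting maximizer at a vertex is almost surely unique. The magnetizations therefore converge, which gives property 3.

## Appendix B: Magnetization and ferromagnetic susceptibility

*Part (b).* Let $\mathsf A$ be the adjacency matrix and put $z=\xi+d/\xi$, so that $2\sqrt d<z<C$. By Friedman's theorem [12], all eigenvalues of $\mathsf A$ except $C$ are at most $2\sqrt d+o(1)$ with probability tending to one. By the Kesten–McKay law [13], the normalized trace of $(z-\mathsf A)^{-1}$ on the complement of the constants tends to $\xi/(\xi^2-1)$.

Separate the constant part of the spins and complete the square in the remainder. This gives
$$-\frac{\mathbb E\langle\mathcal H\rangle}N\le\frac z2+\frac{C-z}2\,\mathbb E\langle|m|^2\rangle+\Big(\sigma^2+\frac{H^2}2\Big)\frac{\xi}{\xi^2-1}+o(1).$$
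Restricting the partition function to nearly aligned configurations shows that the left-hand side is at least $C/2-o_\beta(1)-o(1)$, where $o_\beta(1)\to0$ as $\beta\to\infty$. Since $C-z=(d-\xi)(\xi-1)/\xi$, part (b) follows.

*Part (c).* Gaussian integration by parts, as in the Schwartz–Soffer bound [14], gives
$$\beta\sigma\,\mathbb E\chi_{\rm F}=\mathbb E\Big[\langle m\rangle\cdot\sum_jg_j\Big]\le\sqrt{2N}.$$
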